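\documentclass[reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\An}{\text{\AA}}
\newcommand{\um}{\mu\mathrm{m}}

\begin{document}

\title{Realizing trapping potentials for light with the minimal number of laser writing passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Potentials for microcavity photons can be written into a mirror with a laser, but the writing is blurred, imperfectly calibrated and irreversible. Here we determine the exact number of passes needed to guarantee any given profile within any given tolerance, for bounded dose errors and perfect height measurements. We give a protocol that attains this number and prove that it does not amplify measurement noise, however strong the blur. In the same model, proportional feedback on the local height error fails to converge for all but one target shape, whatever its gains. For a lattice potential it leaves an rms error above 6\,\AA{} even with ideal hardware. The new protocol guarantees 0.33\,\AA{} after six passes, with dose errors of $\pm20\,\%$ and measurement errors of 0.1\,\AA. The results are analytical and await an experimental test.
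\end{abstract}

\maketitle

\section{Introduction}

Experiments with quantum gases of light depend on how faithfully a designed potential can be transferred to an optical microcavity. After Bose-Einstein condensation of photons in a harmonic trap \cite{Klaers}, structured cavities have given access to coupled wells \cite{Dung,Split} and box potentials \cite{Busley}. Large, weakly coupled lattices are more demanding, because a mirror height error of one angstrom already shifts a site energy by an amount comparable to the tunnel coupling.

In this letter, we derive an optimal procedure for writing such potentials. Our starting point is the technique of Kurtscheid \emph{et al.} \cite{Kurtscheid}, in which a laser heats an absorber beneath a Bragg mirror and raises the surface in Gaussian spots of $3.6\,\um$ width (FWHM). With corrections proportional to the local height error, they reached a mean deviation of $1\,\An$ in 56 iterations, ten times the height resolution of their interferometer. Vretenar and Klaers \cite{Vretenar} later obtained a repeatability below $1\,\An$ by calibrated writing without feedback, although narrow features fell short of their design height. Plummer \emph{et al.} \cite{Plummer} applied proportional feedback to laser milling and shifted the target whenever it had been overshot, reaching rms errors of 1--4\,nm on spherical mirrors in 16--25 iterations. Printed polymer structures give much steeper potentials, with reported deviations of up to 100\,nm in the polymer height of curved profiles \cite{Schulz}.

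Two other fields supply ideas that we use. In optical figuring, dwell times are routinely computed by constrained deconvolution \cite{Carnal,Wang}, and related optimization is used for layer-to-layer control of printing \cite{Inyang}. In the theory of flash memories, Jiang, Li and Bruck \cite{Jiang08,Jiang12} found optimal ways to program a single cell whose level can only increase, by uncertain amounts. This corresponds to writing one isolated spot. Extensions treat cells that share a programming voltage \cite{Qin}. On a mirror, thousands of spots overlap, and their individual doses cannot in general be recovered stably from a measured surface.

We show that these doses need not be recovered. We obtain an error bound that is independent of the conditioning of the deconvolution, the exact number of passes for every target and tolerance, and an error floor for proportional feedback. To our knowledge, these three results are new. They improve the accuracy and speed of the writing and leave the spot width and the admissible height unchanged.

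\section{Controlled mirror structuring with uncertain doses}

We describe the surface by its heights $h$ on $M$ pixels and write at $N$ sites. A unit dose at site $j$ raises pixel $i$ by $K_{ij}\ge0$. For the spots of Ref.~\cite{Kurtscheid},
\begin{equation}
K_{ij}=\exp\left(-|\mathbf r_i-\mathbf r'_j|^2/2\sigma^2\right),\qquad \sigma=1.53\,\um,
\label{gauss}
\end{equation}
so that a dose is the peak height of a spot. In this section and the next, $K$ may be any non-negative matrix. Inequalities between vectors hold componentwise. We write $\|\cdot\|$ for the rms value over the pixels and $\langle\cdot,\cdot\rangle$ for the associated scalar product.

In pass $t=0,\dots,n-1$, the interferometer returns $y_t=h_t+e_t$ with an error $e_t$. Doses $u_t\ge0$ are then commanded and doses $a_t$ are delivered, according to
\begin{gather}
h_{t+1}=h_t+Ka_t+z_t,\label{model}\\
(1-\rho)u_t-Bu_t-b\le a_t\le u_t+Bu_t+b.\label{dose}
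\end{gather}
The number $0<\rho<1$ is the calibration uncertainty, with commands normalized to the largest possible response. A response known to $\pm20\,\%$ has $\rho=1/3$. The non-negative matrix $B$ bounds cross-talk between sites, and $b\ge0$ bounds absolute dose errors, such as those near the writing threshold. The term $z_t$ contains whatever cannot be expressed as a dose error. Within these bounds, the errors may depend on position, time and writing history in any way. We call the case $B=0$, $b=0$, $z_t=0$ the basic model.

Let $f$ be the target. Before writing, we choose a vector $c_0\ge0$ and compute dose limits $c_t$, reserves $s_t$ and intermediate targets $F_t$ from
\begin{equation}
\begin{aligned}
s_t&=Bc_t+b, & c_{t+1}&=\rho c_t+2s_t,\\
F_n&=f+\tfrac12Kc_n,\quad & F_t&=F_{t+1}-Ks_t.
\end{aligned}
\label{plan}
\end{equation}
In pass $t$ we command
\begin{equation}
u_t\in\underset{0\le u\le c_t}{\operatorname{arg\,min}}\ \|F_t-y_t-Ku\|.
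\label{protocol}
\end{equation}
The limit $c_{t+1}$ is just large enough to supply what pass $t$ may have left undelivered. The reserves leave room for overshoot, in the spirit of constraint tightening in robust predictive control \cite{Chisci}.

\emph{Result 1.} Let $d=\min_{0\le u\le c_0}\|F_0-h_0-Ku\|$, and let $\Pi$ be the orthogonal projector onto the range of $K$. The final surface satisfies $h_n-f=Kx+\Delta$, where $|x|\le c_n/2$ and
\begin{equation}
\|\Delta\|\le\Big(d^2+\sum_{t<n}\|\Pi e_t\|^2\Big)^{1/2}+\sum_{t<n}\|z_t\|.
\label{rms}
\end{equation}
If the maximum norm is used in Eq.~(\ref{protocol}) and in $d$, the same holds with
\begin{equation}
\|\Delta\|_\infty\le d+\sum_{t<n}\left(2\|e_t\|_\infty+\|z_t\|_\infty\right).
\label{sup}
\end{equation}

To prove this, we follow the dose that is still outstanding. Let $\ell_0$ be a minimizer in the definition of $d$, and set $\ell_{t+1}=u_t-a_t+s_t$. Since $0\le u_t\le c_t$, Eq.~(\ref{dose}) gives $-s_t\le u_t-a_t\le\rho c_t+s_t$. Hence $0\le\ell_t\le c_t$ for all $t$. The vector $\ell_t$ is unknown to the experimenter, but it is always an admissible competitor in Eq.~(\ref{protocol}). Define
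\begin{equation}
\Delta_t=h_t+K\ell_t-F_t,\qquad R_t=h_t+Ku_t-F_t.
\end{equation}
Then $\|\Delta_0\|=d$, and Eqs.~(\ref{model}) and (\ref{plan}) give $\Delta_{t+1}=R_t+z_t$.

Put $q=K(\ell_t-u_t)$, so that $\Delta_t=R_t+q$. Moving from $u_t$ towards $\ell_t$ cannot lower the misfit in Eq.~(\ref{protocol}), which means $\langle R_t+e_t,q\rangle\ge0$. As $q$ lies in the range of $K$,
\begin{equation}
\begin{aligned}
\|\Delta_t\|^2&\ge\|R_t\|^2-2\langle\Pi e_t,q\rangle+\|q\|^2\\
&\ge\|R_t\|^2-\|\Pi e_t\|^2.
\end{aligned}
\end{equation}
Therefore
\begin{equation}
\|\Delta_{t+1}\|\le\left(\|\Delta_t\|^2+\|\Pi e_t\|^2\right)^{1/2}+\|z_t\|.
\end{equation}
The square root has slope at most one as a function of $\|\Delta_t\|$, so induction yields Eq.~(\ref{rms}) for $\Delta=\Delta_n$. In the maximum norm, minimality gives $\|R_t+e_t\|_\infty\le\|\Delta_t+e_t\|_\infty$. Thus $\|R_t\|_\infty\le\|\Delta_t\|_\infty+2\|e_t\|_\infty$, which yields Eq.~(\ref{sup}). In both cases $h_n-f=K(c_n/2-\ell_n)+\Delta_n$, and the proof is complete.

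Because $K$ is non-negative, $|Kx|\le Kc_n/2$ at every pixel. In the basic model this takes a simple form. Given design doses $w\ge0$, choose
\begin{equation}
c_0=(1+\epsilon_n)w,\qquad \epsilon_n=\frac{\rho^n}{2-\rho^n}.
\end{equation}
Then $c_n/2=\epsilon_nw$, and the choice $u=c_0$ shows that $d\le d_w\equiv\|f-h_0-Kw\|$. For measurement errors $\|e_t\|\le\eta$ we obtain
\begin{equation}
\|h_n-f\|\le\epsilon_n\|Kw\|+\sqrt{d_w^2+n\eta^2}.
\label{main}
\end{equation}
When $w$ minimizes $d_w$, this quantity is the distance of the target from the set of writable surfaces, which no procedure can undercut. No inverse of $K$ appears in Eq.~(\ref{main}), and the bound does not deteriorate when the grid of sites is refined.

If the pixel errors are instead random and uncorrelated, with zero mean and variance $\eta^2$, the expectation of $\|\Pi e_t\|^2$ is $\eta^2\operatorname{rank}(K)/M$. By concavity of the square root, Eq.~(\ref{main}) then holds for the expected error with $\eta^2$ replaced by $\eta^2N/M$.

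Moderate cross-talk only slows the convergence. If the row sums of $B$ are at most $\kappa$ and $\rho+2\kappa<1$, Eq.~(\ref{plan}) gives
\begin{equation}
\|c_n\|_\infty\le(\rho+2\kappa)^n\|c_0\|_\infty+\frac{2\|b\|_\infty}{1-\rho-2\kappa}.
\label{cross}
\end{equation}
We still have $d\le d_w$ whenever $0\le w+c_n/2-\sum_{t<n}s_t\le c_0$. The design doses must thus accommodate the reserves, which can be arranged by placing the profile on a pedestal.

\section{Minimal number of writing passes}

We now show that no other strategy is faster. Consider the basic model with $h_0=0$. A protocol may use all previous measurements in any way. It \emph{guarantees} a tolerance band if $f^-\le h_n\le f^+$ for every admissible sequence of delivered doses. We take $0\le f^-\le f^+$ and $f^-\ne0$. The band is otherwise arbitrary. It may be narrow where the photons reside, and $f^+$ may include the height limit set by the mirror reflectivity.

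\emph{Result 2.} Let $\tau_*$ be the value of the linear program
\begin{equation}
\tau_*=\max\{\tau:\ \tau f^-\le Kv\le f^+,\ v\ge0\}.
\label{lp}
\end{equation}
With exact measurements, the band can be guaranteed if and only if $\tau_*>1$. The least number of passes is then
\begin{equation}
n_{\min}=\left\lceil\frac{\ln(1-1/\tau_*)}{\ln\rho}\right\rceil,
\label{nmin}
\end{equation}
and it is attained by the protocol (\ref{protocol}).

With $\theta=1-\rho^n$, the claim is that $n\ge1$ passes suffice exactly when
\begin{equation}
Kv\le f^+,\qquad\theta Kv\ge f^-,\qquad v\ge0
\label{feasible}
\end{equation}
has a solution. Given a solution, we apply Result 1 with $c_0=v$ and $f=(1-\rho^n/2)Kv$. Then $F_t=Kv$ and $d=0$, so that $\theta Kv\le h_n\le Kv$, as required.

For the converse we first adapt the single-cell argument \cite{Jiang08}. For any weights $\alpha\ge0$ and any $T>0$, no protocol can guarantee
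\begin{equation}
\theta T<\alpha\cdot h_n\le T.
\label{scalar}
\end{equation}
Indeed, consider the gap $G_t=T-\alpha\cdot h_t$. If a command has $\alpha\cdot Ku_t>G_t$, the device may deliver $a_t=u_t$, and the overshoot is permanent. Otherwise it may deliver $(1-\rho)u_t$, which leaves $G_{t+1}\ge\rho G_t$. In the end, either $G_n<0$ or $G_n\ge\rho^nT$.

Now suppose that Eq.~(\ref{feasible}) has no solution. Farkas' lemma \cite{Schrijver} states that a system $Sv\le m$, $v\ge0$ is infeasible exactly when some $\zeta\ge0$ has $\zeta^TS\ge0$ and $\zeta\cdot m<0$. It provides $\alpha,\beta\ge0$ with
\begin{equation}
\alpha^TK\ge\theta\beta^TK,\qquad T\equiv\alpha\cdot f^+<\beta\cdot f^-.
\end{equation}
Every reachable surface is $K$ times a non-negative vector. If it lies in the band, it therefore obeys
\begin{equation}
T\ge\alpha\cdot h_n\ge\theta\,\beta\cdot h_n\ge\theta\,\beta\cdot f^->\theta T.
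\end{equation}
This forces $T>0$. A protocol that guaranteed the band would thus guarantee Eq.~(\ref{scalar}), which is impossible. This proves Result 2.

The optimum is stable against measurement errors. By Eq.~(\ref{sup}), errors $\|e_t\|_\infty\le\eta$ move each edge of the guaranteed band by at most $2n\eta$.

The constant $\epsilon_n$ in Eq.~(\ref{main}) is also optimal, for every writable target $f=Kw\ne0$. Choose $\alpha=f/(M\|f\|)$ and $T=(1+\epsilon_n)\|f\|$, so that $\theta T=(1-\epsilon_n)\|f\|$. An rms error below $\epsilon_n\|f\|$ would imply Eq.~(\ref{scalar}) by the Cauchy-Schwarz inequality, so it cannot be guaranteed.

Finally, no protocol can guarantee an error below the measurement error $\eta$, provided that $\xi\equiv\eta/\|f\|\le\epsilon_1$. Let $\bar h_t$ be the surfaces it produces with exact measurements and the response $a_t=(1-\rho/2)u_t$. The two responses $(1\pm\xi)(1-\rho/2)$ are admissible. As long as $\|\bar h_t\|\le\|f\|$, the corresponding surfaces $(1\pm\xi)\bar h_t$ may both be measured as $\bar h_t$. If $\|\bar h_t\|$ ever exceeds $\|f\|$, the norm of the higher surface exceeds $\|f\|+\eta$ from then on. Otherwise the lower surface ends with a norm of at most $\|f\|-\eta$. The best rms error $\mathcal E_n$ that can be guaranteed for a writable target thus obeys
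\begin{equation}
\max\left(\epsilon_n\|f\|,\eta\right)\le\mathcal E_n\le\epsilon_n\|f\|+\sqrt n\,\eta.
\end{equation}

\section{Applications to photon potentials}

In the paraxial limit, a height profile acts on the photons as a potential $V=\chi h$. For the cavity of Ref.~\cite{Kurtscheid}, $\chi\approx0.93$\,meV/nm, so that $1\,\An$ corresponds to a frequency shift of 23\,GHz. For comparison, mode splittings in thermally structured wells reach about 50\,GHz \cite{Schulz}. If the pixels resolve the surface and cover the trap, a tolerance band also controls the spectrum. By the min-max principle, each level lies between the corresponding levels of $\chi f^-$ and $\chi f^+$.

We evaluate Eq.~(\ref{main}) for two targets on an initially flat mirror. We take a pixel size of $0.74\,\um$ and $\eta=0.1\,\An$, the lateral and height resolutions quoted in Ref.~\cite{Kurtscheid}. The sites form a square grid of pitch $\delta=1.44\,\um$, on which a uniform unit dose gives the height $\Lambda=2\pi\sigma^2/\delta^2\approx7.1$.

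The first target is a double well in a harmonic trap,
\begin{equation}
f=f_0+\frac{r^2}{2R_c}-f_1\sum_\pm \mathrm e^{-|\mathbf r-\mathbf r_\pm|^2/2\sigma_w^2},
\end{equation}
for $r\le65\,\um$. The size and the radius $R_c=15$\,cm follow Ref.~\cite{Kurtscheid}. For the wells we choose $f_1=0.6$\,nm, a FWHM of $7\,\um$ and a spacing of $13\,\um$, with a pedestal $f_0=0.9$\,nm. Gaussian convolution shows that the design doses are
\begin{equation}
\Lambda w=f_0+\frac{r^2-2\sigma^2}{2R_c}-\frac{f_1\sigma_w^2}{\tilde\sigma^2}\sum_\pm \mathrm e^{-|\mathbf r-\mathbf r_\pm|^2/2\tilde\sigma^2},
\end{equation}
with $\tilde\sigma^2=\sigma_w^2-\sigma^2$. They are positive, since $f_1\sigma_w^2/\tilde\sigma^2\approx0.82$\,nm and $\sigma^2/R_c<0.02$\,nm. We use the sites with $r\le72\,\um$. By Poisson summation, the relative error from sampling on the grid is below $10^{-6}$, and the omitted sites lie more than $4.5\sigma$ from the trap. This gives $d_w<0.01\,\An$ and $\|Kw\|<90\,\An$.

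The second target is a lattice with periodic boundaries,
\begin{equation}
f=H(1+\lambda\cos kx),\qquad\lambda=\mathrm e^{-\sigma^2k^2/2},
\label{lattice}
\end{equation}
with design doses $\Lambda w=H(1+\cos kx)$ and a row of sites at $x=0$. We take $H=12$\,nm and $\lambda=1/4$, for which the period is $4\delta\approx5.8\,\um$ and the depth is 5.6\,meV. The sampling error is of order $\lambda^9H$, so again $d_w<0.01\,\An$, while $\|Kw\|<122\,\An$. Both targets have $N/M<1/3$ and stay below the height of 18\,nm up to which the reflectivity is preserved \cite{Kurtscheid}.

\begin{table}[t]
\caption{Upper bounds on the rms height error in \AA, from Eq.~(\ref{main}). The first entry holds for any measurement errors with $\|e_t\|\le0.1\,\An$. The entry in parentheses bounds the expected error for uncorrelated pixel noise of the same size.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
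Dose uncertainty & Passes & Double well & Lattice\\
\hline
$\pm20\,\%$ ($\rho=1/3$) & 4 & 0.76 (0.68) & 0.96 (0.88)\\
 & 6 & 0.31 (0.21) & 0.33 (0.23)\\
factor of 2 ($\rho=1/2$) & 7 & 0.62 (0.51) & 0.75 (0.64)\\
 & 10 & 0.37 (0.23) & 0.38 (0.25)\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab} lists the resulting bounds, which also apply to the mean absolute deviation. In the basic model, four passes suffice to get below the $1\,\An$ reported after 56 iterations, and six passes improve on it by a factor of three. An initial roughness of $0.3\,\An$ enters through $d_w$ and raises the six-pass bound for the double well from $0.31\,\An$ to $0.46\,\An$.

Result 1 also specifies what the hardware must provide. The spots of the sixth pass are at most about $0.1\,\An$ high. By Eq.~(\ref{cross}), an absolute dose error $b$ adds $\Lambda b/(1-\rho)\approx11b$ to the bound, so keeping this term near $0.1\,\An$ requires $b\approx0.01\,\An$. We are not aware of a calibration at this level. Moreover, Ref.~\cite{Kurtscheid} finds a constant spot width, whereas Ref.~\cite{Vretenar} finds that it varies with the spot height. The matrix $K$ should therefore be measured for the low spots used here, which stay below 3\,nm. Remaining shape errors enter through $B$ and $z_t$.

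\section{Error floor of proportional feedback}

For a comparison within one model, we idealize the correction rule of Ref.~\cite{Kurtscheid} as
\begin{equation}
u_t=\gamma_t\,r_t^+,\qquad r_t=f-h_t,
\label{prop}
\end{equation}
where $r^\pm=\max(\pm r,0)$. The gains $\gamma_t\ge0$ are arbitrary and may be chosen adaptively. We assume exact measurements, $h_0=0$, and a time-independent response $a_t=\operatorname{diag}(g)u_t$ with $g>0$. Ideal hardware has $g=1$. Pixels and sites coincide, and $K$ is symmetric and positive definite with positive entries, as for Eq.~(\ref{gauss}).

The matrix $A=K\operatorname{diag}(g)$ is then diagonalizable with positive eigenvalues. By the Perron-Frobenius theorem, the largest eigenvalue $\Lambda$ is simple and has a positive left eigenvector $\phi$, which we normalize to unit sum. Let $\psi$ be a real left eigenvector with a smaller eigenvalue $\lambda\Lambda$, scaled so that $|\psi|\le\phi$ and $\psi\cdot f\ge0$.

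\emph{Result 3.} Let $f\ge0$ be a nonzero target and $C=\psi\cdot f/\phi\cdot f$. For all gains and any number of passes, the weighted mean deviation $\mu=\phi\cdot|r_n|$ satisfies
\begin{equation}
\mu\ge\frac{1-\lambda}{2}\left(\lambda^\lambda C\right)^{1/(1-\lambda)}\phi\cdot f.
\label{floor}
\end{equation}

For the proof, fix $E>\mu$ and set
\begin{equation}
\begin{aligned}
X_t&=\phi\cdot r_t+E,\qquad & P_t&=\phi\cdot r_t^+,\\
Y_t&=\psi\cdot r_t+E, & Q_t&=\psi\cdot r_t^+.
\end{aligned}
\end{equation}
Overshoot is never removed, so $E_t\equiv E-\phi\cdot r_t^-\ge E-\mu>0$ for $t\le n$. We have $X_t=P_t+E_t>0$, $Y_t\ge Q_t+E_t$ and $Q_t\le P_t$. It follows that $Y_tP_t-Q_tX_t\ge E_t(P_t-Q_t)\ge0$. With $\omega_t=\gamma_t\Lambda P_t/X_t$, one pass gives
\begin{equation}
\begin{aligned}
X_{t+1}&=(1-\omega_t)X_t,\\
Y_{t+1}&=Y_t-\gamma_t\lambda\Lambda Q_t\ge(1-\lambda\omega_t)Y_t.
\end{aligned}
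\end{equation}
Here $0\le\omega_t<1$ because $X_{t+1}>0$, so $Y_t$ remains positive. Since $1-\lambda\omega\ge(1-\omega)^\lambda$, the ratio $Y_t/X_t^\lambda$ never decreases. Initially $Y_0/X_0\ge C$ and $X_0\ge\phi\cdot f$, and hence
\begin{equation}
\frac{E+\mu}{(E-\mu)^\lambda}\ge\frac{Y_n}{X_n^\lambda}\ge C\,(\phi\cdot f)^{1-\lambda}.
\end{equation}
For $C>0$ this excludes $\mu=0$, as is seen by letting $E\to0$. The choice $E=\mu(1+\lambda)/(1-\lambda)$ then gives Eq.~(\ref{floor}).

Some $\psi$ has $C>0$ unless $f$ is proportional to the leading right eigenvector of $A$. Proportional feedback can therefore converge to only one shape. For ideal hardware on a periodic grid, that shape is a flat plateau.

Even the plateau is missed if the response is not uniform. On the grid above, let two rows with $g=1.2$ alternate with two rows with $g=0.8$. On these two classes of sites,
\begin{equation}
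A\propto\begin{pmatrix}0.75&0.30\\0.45&0.50\end{pmatrix}.
\end{equation}
This gives $\lambda\approx0.234$, $\phi\approx(0.6310,0.3690)$ and $\psi\approx(-0.3236,0.3690)$. For a plateau of 15\,nm, Eq.~(\ref{floor}) yields a floor of about $0.65\,\An$.

For the lattice (\ref{lattice}) and ideal hardware, a direct argument gives a stronger bound. Let a bar denote the average over sites, and define $D=\bar r$ and $Z=2\,\overline{r\cos kx}$. We regard the dose of each pass as being applied gradually. Until the surface first touches the target, $r=D+Z\cos kx$ with $D\ge Z$. A pass then multiplies $D$ by $1-\gamma_t\Lambda$ and $Z$ by $1-\lambda\gamma_t\Lambda$, so $Z/D^\lambda$ does not decrease. Up to the first contact, at which $D=Z$, we thus have
\begin{equation}
D\ge Z\ge\lambda^{1/(1-\lambda)}H.
\label{contact}
\end{equation}
Any dose $a\ge0$ changes the quantity
\begin{equation}
\Phi=Z-2\lambda D=2\,\overline{r(\cos kx-\lambda)}
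\end{equation}
by $2\lambda\Lambda\,\overline{a(1-\cos kx)}\ge0$. After contact, $\Phi$ is therefore at least $(1-2\lambda)\lambda^{1/(1-\lambda)}H$, and the Cauchy-Schwarz inequality gives
\begin{equation}
\|h_n-f\|\ge\frac{(1-2\lambda)\,\lambda^{1/(1-\lambda)}}{\sqrt{2+4\lambda^2}}\,H\approx6.3\,\An.
\end{equation}
Before contact, the same bound follows from Eq.~(\ref{contact}). This floor is 19 times the error that Table \ref{tab} guarantees for the same target after six passes with imperfect hardware.

The floor is not merely a constant offset, which the photons would ignore. For $\gamma_t\Lambda\le1$, no pass adds more than $\max r$ anywhere, so $\max r$ remains non-negative. Hence $\Phi\le2\,\overline{(\max r-r)(\lambda-\cos kx)}$. As $\cos kx$ takes the values $1,0,-1,0$, this is at most $\tfrac78(\max r-\min r)$. The peak-to-valley error thus exceeds $10\,\An$ after contact, and by Eq.~(\ref{contact}) also before.

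Shifting the target, as in Ref.~\cite{Plummer}, avoids the clipping in Eq.~(\ref{prop}) at the cost of additional height. The rule becomes $u_t=\gamma_t(r_t+m_t)$, with a constant $m_t$ that keeps the doses non-negative and with $\gamma_t\Lambda\le1$. It then inherits the known slow convergence of Van Cittert's iteration \cite{Cittert}. For the writable targets (\ref{lattice}), the remaining modulation is $Z_n\ge\lambda(1-\lambda)^nH$. On a large, fine grid we may choose $k$ such that $\lambda=1/(n+1)$, and find
\begin{equation}
Z_n>\frac{H}{\mathrm e\,(n+1)}.
\end{equation}
In the worst case, the number of passes of this rule thus grows at least in inverse proportion to the tolerated error. For the protocol (\ref{protocol}) it grows logarithmically.

\section{Conclusions and outlook}

We have determined how quickly and how accurately a trapping potential can be written with a blurred, irreversible tool of uncertain strength. One linear program gives the minimal number of passes for any profile and tolerance. A least-squares correction with shrinking dose limits attains this number, lets measurement errors add only in quadrature, and tolerates bounded cross-talk. Proportional feedback stalls at a finite error, or converges only algebraically in the worst case if the target is shifted. With the published spot width and interferometer resolution, the model yields errors near $0.3\,\An$ after six passes. This prediction rests on Eqs.~(\ref{model}) and (\ref{dose}) holding down to very small doses, which remains to be tested.

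For the future, the norm in Eq.~(\ref{protocol}) could be weighted with the photon density, since the proof of Eq.~(\ref{rms}) holds for any scalar product. On the theoretical side, it is open whether the factor $\sqrt n$ in the noise term can be removed. As Results 1 and 2 use only the sign of the tool response, they also carry over to laser milling and ion beam figuring wherever the removal obeys the same bounds.

\end{document}
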